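\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}_{RO}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ain}{a_{\mathrm{in}}}
\newcommand{\aout}{a_{\mathrm{out}}}
\newcommand{\baro}{\textsf{BARO}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}

\title{A Short Proof for Knapsack Secretary with Bursty Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kesselheim and Molinaro studied the Knapsack Secretary problem when a random-order input is interrupted by bursts of adversarial items. Suppose there are $n$ items, the knapsack has size $k$, and the bursts lie in $\Gamma\ge\sqrt k$ windows of length $\ell=\frac{n\ln k}{k}$. They showed that a primal algorithm is $(1-O(\e\ln\frac1\e))$-competitive, where $\e=\Gamma\ell/n$.

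We give a short proof of this theorem, for the same algorithm. With high probability, every item that the algorithm wants outside the adversarial windows belongs to one fixed feasible set. The correlations between its decisions therefore never have to be analyzed, and the only tail bound needed is Bernstein's inequality. Applied to a doubling algorithm, the same argument gives the ratio $1-O(\e)$ without knowledge of $\Gamma$.
\end{abstract}

\section{Introduction}

Online selection problems that are hopeless in the worst case often become tractable when the input arrives in random order. In the \emph{Knapsack Secretary} problem, $n$ items with sizes in $[0,1]$ arrive one at a time, and each must be selected or discarded on arrival, subject to a total size of $k$. In random order one can collect a $1-O(1/\sqrt k)$ fraction of the optimal value, and this is best possible~\cite{kleinberg,KRTV}.

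The algorithms behind this bound learn from the items seen so far, so a short run of badly chosen items can mislead them. Kesselheim and Molinaro~\cite{KM} introduced a model for such runs and designed an algorithm that withstands them. Their algorithm is simple, but its analysis is long. The purpose of this paper is to give it a short one.

\subsection{The \baro{} model}

In the \emph{Bursty Adversary plus Random Order} (\baro) model of~\cite{KM}, time is cut into windows of length $\ell$. An adversary controls a set of time steps contained in at most $\Gamma$ windows, which are unknown to the algorithm. The other steps receive a fixed set of items in uniformly random order. An algorithm is \emph{$\alpha$-competitive} if its expected value is at least $\alpha\,\OPT$, where $\OPT$ is the fractional optimum over the random-order items.

\subsection{Our Results}

As in~\cite{KM}, we assume throughout that $\ell=\frac{n\ln k}{k}$, $k\ge80$ and $\frac{\Gamma\ell}{n}\le\frac12$. We reprove the main theorem of that paper.

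\begin{theorem}[Kesselheim and Molinaro]\label{thm:intro}
For $\Gamma\ge\sqrt k$, the Knapsack Problem in the \baro{} model has a $\big(1-O\big(\frac{\Gamma\ell}{n}\ln\frac{n}{\Gamma\ell}\big)\big)$-competitive algorithm.
\end{theorem}

\paragraph{Comparing with fixed sets of items.}
The algorithm first decides whether it wants the current item, and then checks whether there is room for it. The main difficulty in~\cite{KM} is to show that there usually is room, because the items that are wanted depend on each other in a complicated way. This is handled there by bounding expectations of products of the decisions, followed by a Rosenthal-type inequality and a variance estimate.

We observe that the safety margin built into the algorithm is larger than all the relevant sampling errors. Hence, on one event of probability $1-O(1/k)$, the items wanted outside the adversarial windows are squeezed between two sets that do not depend on the arrival order. The larger set shows that there is room, and the smaller set supplies the value. The larger set is also feasible, so failure of the event costs at most $\OPT$. We thus never condition on the item at a given time.

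\medskip
The proof of Theorem~\ref{thm:intro} is complete at the end of Section~\ref{sec:wrap}. Section~\ref{sec:log} reuses the argument to obtain a better bound.

\begin{theorem}\label{thm:nolog}
There is an algorithm that is not given $\Gamma$ and is $\big(1-O\big(\frac{\Gamma\ell}{n}+\sqrt{\frac{\ln k}{k}}\big)\big)$-competitive in the \baro{} model for every $\Gamma\ge0$. For $\Gamma\ge\sqrt k$ this ratio is $1-O(\frac{\Gamma\ell}{n})$.
\end{theorem}

\subsection{Related Work}

The closest work is~\cite{KM}, which contains the only earlier proof of Theorem~\ref{thm:intro} that we know of. The algorithm of Section~\ref{sec:model} is theirs, including the key idea of capping each window both when judging an item and when selecting it. It builds on the primal algorithm of Kesselheim et al.~\cite{KRTV}. We use none of the lemmas of~\cite{KM}.

Showing that a learned threshold is neither too low nor too high is a standard technique for purely random order; see the exposition of Gupta and Singla~\cite[Section~3.1.1]{GS}. Our contribution is to show that this technique survives the bursts. The phases of doubling length in Section~\ref{sec:log} come from Kleinberg~\cite{kleinberg} and Agrawal et al.~\cite{AWY}.

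Bradac et al.~\cite{BGSZ} and Argue et al.~\cite{AGMS} study knapsack and packing problems in the Byzantine model, where the adversarial items need not come in bursts. Their guarantees need a capacity that grows with $n$, together with either a weaker benchmark or a prior estimate of the optimum. They do not imply Theorem~\ref{thm:intro}.

\section{\baro{} Knapsack: model and algorithm}\label{sec:model}

\paragraph{Model.}
The windows are $B_j=\{(j-1)\ell+1,\dots,j\ell\}\cap[n]$. The adversary fixes a partition of $[n]$ into sets $Adv$ and $RO$, and at most $\Gamma$ \emph{adversarial} windows that cover $Adv$. It also fixes $N=|RO|$ \emph{random-order items}, with values $v_i\ge0$ and sizes $w_i\in[0,1]$. These are assigned to the times in $RO$ by a uniformly random permutation. The items at the times in $Adv$ have arbitrary non-negative values and sizes in $[0,1]$, and may depend on the whole permutation and on the algorithm's behavior. The benchmark is
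\[
\OPT=\max\Big\{\sum_i v_ix_i:\ \sum_i w_ix_i\le k,\ x\in[0,1]^N\Big\}.
\]

A window is \emph{free} if it has full length $\ell$ and is not adversarial. We write
\[
m=\frac n\ell,\qquad b=\frac km,\qquad \e=\frac\Gamma m,\qquad \Delta=\Gamma b=\e k .
\]
Thus $b=\ln k$ is one window's share of the knapsack, and $\Delta$ is the share of $\Gamma$ windows. The proofs use only $b\ge\ln k$, so $\ell$ may be rounded up to an integer. Our assumptions give $b\ge4$, $m\le k/4$ and $n/2\le N\le n$.

An item is \emph{better} than another if it has higher density (value divided by size, taken to be $\infty$ for size $0$). The algorithm breaks ties by giving each item an independent uniform label in $[0,1]$. We may regard the labels of the random-order items as drawn before the permutation, and we fix them. These items are then totally ordered, independently of their arrival times.

\paragraph{Algorithm.}
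Fix any constants $\ain,\aout\ge6$. For a window $B$, let $A_t(B)$ be the total size of the items that arrived in $B$ before time $t$ and are better than the item at time $t$. The \emph{score} of this item is
\[
S_t=\sum_B\min\{\ain b,\ A_t(B)\}.
\]
The item is \emph{tentatively selected} if
\begin{equation}\label{eq:test}
S_t<\frac{tk}{n}-4\Delta\qquad\text{and}\qquad A_t(B)<\ain b\ \text{ for the window $B$ containing $t$.}
\end{equation}
It is \emph{blocked} if the size selected so far exceeds $k-1$, or if the size selected so far in the window containing $t-1$ exceeds $\aout b-1$. The algorithm selects the item if it is tentatively selected and not blocked. In every scenario it therefore selects size at most $k$ in total, and at most $\aout b$ in each window.

This is the algorithm of~\cite{KM}, where $\ain=601$ and $\aout$ is a larger constant. That paper defines tentative selection through a linear program, and \eqref{eq:test} is its closed form (see Appendix~\ref{app:lp}, which the proof does not need). Let $\ALG$ be the value that the algorithm collects at the times in $RO$. The following is Theorem~2.1 of~\cite{KM}, and it implies Theorem~\ref{thm:intro}.

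\begin{theorem}[Total value]\label{thm:main}
If $\Gamma\ge\sqrt k$, then $\E[\ALG]\ge\big(1-O(\e\ln\frac1\e)\big)\OPT$.
\end{theorem}

\paragraph{Roadmap of the analysis.}
Section~\ref{sec:arrivals} defines a good event that concerns only the arrival times of certain fixed sets of items. Section~\ref{sec:select} shows deterministically which items are selected on this event. Section~\ref{sec:wrap} adds up their values.

\section{Controlling the arrivals of the best items}\label{sec:arrivals}

For a set $P$ of random-order items, let $w(P)$ and $v(P)$ be its total size and value. If $T$ is a free window or a set of free windows, let $w(P,T)$ and $v(P,T)$ be the total size and value of the items of $P$ that arrive in $T$. A given item arrives in a given free window with probability $\ell/N$, which suggests the following normalization.

\begin{definition}[Rate and prefixes]
The \emph{rate} of $P$ is $\rho(P)=w(P)\,\ell/N$, its expected size in a free window. For $x\ge0$, let $P(x)$ be the longest prefix of the random-order items, listed from best to worst, that has rate at most $x$.
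\end{definition}

\begin{lemma}[Prefixes]\label{lem:prefix}
Let $P=P(x)$.
\begin{enumerate}
\item[(a)] Either $P$ contains all random-order items, or $\rho(P)\ge x-\frac2m$.
\item[(b)] If $x\le b$, then $v(P)\le\OPT$, and $\E\,v(P,B)\ge(x-\frac2m)\frac{\OPT}{k}$ for every free window $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
One item has rate at most $\ell/N\le2/m$, which gives (a). For (b), we have $w(P)\le bN/\ell\le k$, so $P$ is feasible and $v(P)\le\OPT$. Also $\E\,v(P,B)=v(P)\,\ell/N$. If $P$ contains all items, then $v(P)=\OPT$ and we use $\ell/N\ge b/k\ge x/k$. Otherwise, $P$ is an optimal fractional solution for capacity $w(P)$, since it consists of the densest items. Hence $v(P)\ge\frac{w(P)}{k}\OPT$. Multiply by $\ell/N$ and use (a).
\end{proof}

\begin{lemma}[Concentration]\label{lem:conc}
Let $\rho(P)\le2b$, and let $T$ be a set of at most $L$ free windows, where $L\ge1$. With probability at least $1-2/k^2$,
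\[
\big|\,w(P,T)-|T|\,\rho(P)\,\big|\le4b\sqrt L .
\]
\end{lemma}

\begin{proof}
The variable $w(P,T)$ is the sum of a sample without replacement from the numbers $w_i\mathbf 1(i\in P)$. Its mean is $\mu=|T|\rho(P)\le2bL$. Apply Bernstein's inequality (Lemma~\ref{lem:bernstein}) with $\tau=4b\sqrt L$. The exponent is $\frac{\tau^2}{2\mu+\tau}\ge\frac{16b^2L}{8bL}=2b\ge2\ln k$.
\end{proof}

From here until the end of Section~\ref{sec:wrap}, assume $\Gamma\ge\sqrt k$. Let $D=\max\{\ain,\aout\}+7$. The sets with which we compare the algorithm are
\[
P^*=P(b)\qquad\text{and}\qquad P_j=P\Big(b-\frac{D\Delta}{j}\Big)\subseteq P^*\quad\text{for } j\ge D\Gamma .
\]
Let $F_j$ be the set of free windows among $B_1,\dots,B_j$, with $F_0=\emptyset$. The \emph{good event} $\G$ is that, for all integers $1\le j\le m$,
\begin{align}
w(P^*,B_j)&\le5b &&\text{if $B_j$ is free},\tag{G1}\label{G1}\\
\big|\,w(P^*,F_j)-|F_j|\,\rho(P^*)\,\big|&\le2\Delta,\tag{G2}\label{G2}\\
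w(P_j,F_j)&\le jb-(D-2)\Delta &&\text{if $j\ge D\Gamma$}.\tag{G3}\label{G3}
\end{align}
Each of these is an application of Lemma~\ref{lem:conc}. For \eqref{G1} take $L=1$. For the other two take $L=m$, and note that $4b\sqrt m\le2b\sqrt k\le2\Delta$ and $|F_j|\rho(P_j)\le jb-D\Delta$. By a union bound,
\begin{equation}\label{eq:fail}
\Pr(\G\text{ fails})\le3m\cdot\frac{2}{k^2}\le\frac2k .
\end{equation}

\section{Controlling the selections on the good event}\label{sec:select}

The two lemmas of this section hold in every scenario in $\G$, whatever the adversarial windows contain. The first says that the algorithm wants nothing outside $P^*$.

\begin{lemma}[Only good items are tentatively selected]\label{lem:upper}
On $\G$, every item that is tentatively selected in a free window belongs to $P^*$.
\end{lemma}

\begin{proof}
Suppose an item outside $P^*$ arrives at time $t$ in a free window $B_j$. All items of $P^*$ are better than it. By \eqref{G1} their size in each free window is below the cap $\ain b$, so $S_t\ge w(P^*,F_{j-1})$. Lemma~\ref{lem:prefix}(a) gives $\rho(P^*)\ge b-\frac2m$, and we have $|F_{j-1}|\ge j-1-\Gamma$. So \eqref{G2} yields
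\[
S_t\ \ge\ (j-1-\Gamma)b-2-2\Delta\ \ge\ jb-4\Delta\ \ge\ \frac{tk}{n}-4\Delta,
\]
where we used $b+2\le\Delta$ and $t\le j\ell$. The item fails \eqref{eq:test}.
\end{proof}

This bounds the space the algorithm uses, and so tells us when it is not blocked. Let
\[
J=\{\,j:\ D\Gamma\le j\le m-D\Gamma,\ \text{ and both $B_{j-1}$ and $B_j$ are free}\,\}.
\]

\begin{lemma}[Very good items are selected]\label{lem:lower}
On $\G$, for every $j\in J$, every item of $P_j$ that arrives in $B_j$ is selected.
\end{lemma}

\begin{proof}
Let such an item arrive at time $t$. We first check \eqref{eq:test}. All better items in free windows belong to $P_j$, and the adversarial windows add at most $\Gamma\ain b=\ain\Delta$ to the score. By \eqref{G3},
\[
S_t\ \le\ w(P_j,F_j)+\ain\Delta\ \le\ jb-5\Delta\ <\ \frac{tk}{n}-4\Delta,
\]
where we used $b\le\Delta$ and $t>(j-1)\ell$. Also $A_t(B_j)\le5b<\ain b$ by \eqref{G1}.

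It remains to see that the item is not blocked. By Lemma~\ref{lem:upper}, only items of $P^*$ are selected in free windows. The window containing $t-1$ is free, so by \eqref{G1} the size selected there is at most $5b\le\aout b-1$. By \eqref{G2}, the total size selected so far is at most
\[
w(P^*,F_j)+\Gamma\aout b\ \le\ jb+(2+\aout)\Delta\ \le\ k-5\Delta\ \le\ k-1,
\]
since $jb\le k-D\Delta$.
\end{proof}

\section{Wrapping up: proof of Theorem~\ref{thm:main}}\label{sec:wrap}

Let $Y=\sum_{j\in J}v(P_j,B_j)$. On $\G$ we have $\ALG\ge Y$, by Lemma~\ref{lem:lower}. In every scenario $Y\le v(P^*)\le\OPT$, because each item arrives only once. Hence $\ALG\ge Y-\OPT\cdot\mathbf 1(\G\text{ fails})$ always holds. Taking expectations and using \eqref{eq:fail} and Lemma~\ref{lem:prefix}(b),
\[
\E[\ALG]\ \ge\ \frac{\OPT}{k}\bigg(\sum_{j\in J}\Big(b-\frac{D\Delta}{j}-\frac2m\Big)-2\bigg).
\]
Each adversarial window excludes at most two indices from $J$, so $m-(2D+3)\Gamma\le|J|\le m$. Moreover $\sum_{j\in J}\frac1j\le\int_\Gamma^m\frac{\mathrm dx}{x}=\ln\frac1\e$. Since $mb=k$ and $\Gamma b=\Delta=\e k$, we obtain
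\[
\E[\ALG]\ \ge\ \Big(1-(2D+3)\e-D\e\ln\frac1\e-\frac4k\Big)\OPT .
\]
As $\frac1k\le\e\le\frac12$, this proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:intro}.\qed

\section{Removing the logarithm: proof of Theorem~\ref{thm:nolog}}\label{sec:log}

The factor $\ln\frac1\e$ arose because an early burst distorts all later scores. We now let the algorithm forget old windows. From the preceding analysis we need only Lemmas~\ref{lem:prefix} and~\ref{lem:conc}, which hold for all $\Gamma\ge0$.

\paragraph{Algorithm.}
Group the full windows into \emph{phases} $\Phi_s=\{B_j:2^s\le j<2^{s+1},\ j\le m\}$. Nothing is selected in $\Phi_0$ or in an incomplete last window. In a nonempty phase $\Phi_s$ with $s\ge1$, write $L=|\Phi_{s-1}|=2^{s-1}$ and $M=|\Phi_s|\le2L$. The item at time $t$ is tentatively selected if
\[
S'_t:=\sum_{B\in\Phi_{s-1}}\min\{6b,\ A_t(B)\}<Lb .
\]
It is then selected, provided this keeps the selected size at most $6b$ in the current window and at most $Mb$ in the current phase. The total selected size is at most $mb=k$.

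\begin{lemma}[Value of a phase]\label{lem:phase}
Let $g$ be the number of adversarial windows in $\Phi_{s-1}\cup\Phi_s$, and let $u=7(g+\sqrt L)$. The expected value collected in the free windows of $\Phi_s$ is at least $(M-7u)\frac{\OPT}{m}$.
\end{lemma}

\begin{proof}
We may assume $M>7u$, so $u<L$. Let $P^\pm=P((1\pm\frac uL)b)$. Let $H$ be the set of free windows of $\Phi_{s-1}$, and let $T$ be the set of free windows among the first $\lfloor M-3u\rfloor$ windows of $\Phi_s$.

Apply Lemma~\ref{lem:conc} to $(P^-,H)$, $(P^+,H)$ and $(P^+,T)$, with parameters $L$, $L$ and $2L$. Apply it also to $P^+$ and each single free window of the two phases. Since $L\le m/2\le k/8$, all these bounds hold except with probability $(3L+3)\frac{2}{k^2}\le\frac2k$. Suppose they hold. Then $w(P^+,B)\le6b$ for each of these free windows $B$. Consider an item that arrives at time $t$ in a window of $T$.
\begin{itemize}
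\item If it lies outside $P^+$, it is not tentatively selected, because by Lemma~\ref{lem:prefix}(a)
\[
S'_t\ge w(P^+,H)\ge(L-g)\big(1+\tfrac uL\big)b-2-4b\sqrt L\ge(L+u-2g-5\sqrt L)b\ge Lb .
\]
\item If it lies in $P^-$, it is tentatively selected, because
\[
S'_t\le w(P^-,H)+6gb\le(L-u+4\sqrt L+6g)b<Lb .
\]
\end{itemize}
By the first point, the window limit rejects nothing in $T$. Neither does the phase limit, since
\[
w(P^+,T)+6gb\le(M-3u)\big(1+\tfrac uL\big)b+6b\sqrt L+6gb\le Mb .
\]
So the algorithm collects at least $Y=v(P^-,T)$. In every scenario $Y\le\OPT$, so the failure event costs at most $\frac2k\OPT$ in expectation. Finally, $M-4u\le|T|\le\min\{2L,m\}$. By Lemma~\ref{lem:prefix}(b), the expected value collected is at least
\[
\Big(|T|\big(b-\tfrac{ub}{L}-\tfrac2m\big)-2\Big)\frac{\OPT}{k}\ \ge\ \big((M-6u)b-4\big)\frac{\OPT}{k}\ \ge\ (M-7u)\frac{\OPT}{m}.\qedhere
\]
\end{proof}

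Now add Lemma~\ref{lem:phase} over the phases. The numbers $M$ sum to at least $m-2$, the numbers $g$ to at most $2\Gamma$, and the numbers $\sqrt L$ to $O(\sqrt m)$. The competitive ratio is therefore $1-O(\frac\Gamma m+\frac1{\sqrt m})$, which proves Theorem~\ref{thm:nolog}.\qed

\section{Conclusions}

Once each window is capped, a burst can shift the algorithm's scores and its use of the knapsack only by a bounded amount. What remains is a threshold argument about fixed sets of items. This argument relies on the items having a single order by density, so it does not directly address the extension to packing LPs asked for in~\cite{KM}. It would also be interesting to replace the term $\sqrt{\ln k/k}$ in Theorem~\ref{thm:nolog} by the optimal $1/\sqrt k$.

\appendix

\section{Required inequality}

Bernstein's inequality holds for sampling without replacement, by Hoeffding's comparison theorem~\cite[Theorem~4]{hoeffding}. The form below is \cite[Proposition~1.4]{BM}, applied to both tails, with the variance of numbers in $[0,1]$ bounded by their mean.

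\begin{lemma}\label{lem:bernstein}
Let $Z$ be the sum of a fixed number of draws without replacement from a finite list of numbers in $[0,1]$, and let $\mu=\E Z$. For every $\tau>0$,
\[
\Pr(|Z-\mu|\ge\tau)\le2\exp\Big(-\frac{\tau^2}{2\mu+\tau}\Big).
\]
\end{lemma}

\section{The linear programming form of the algorithm}\label{app:lp}

At time $t$, the algorithm of~\cite{KM} finds a fractional packing of maximum value of the first $t$ items. The packing may have total size at most $q=(1-\frac{4\Gamma\ell}{t})\frac{tk}{n}=\frac{tk}{n}-4\Delta$, and size at most $\ain b$ in each window. The current item is tentatively selected if a positive fraction of it is packed (so never when $q\le0$). We check that this is the test \eqref{eq:test}, using the usual greedy argument~\cite{edmonds}. Let $q>0$ and, following~\cite{KM}, take values and sizes to be positive and densities to be distinct.

Let $Q$ be a prefix of the first $t$ items in order of density, and let $Q_B$ be the total size of its items in window $B$. Any feasible solution packs size at most
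\[
f(Q)=\min\Big\{q,\ \sum_B\min\{\ain b,\ Q_B\}\Big\}
\]
from $Q$. The greedy solution, which packs as much as possible of each item from best to worst, attains $f(Q)$ for all prefixes at once. By summation by parts, the objective is a positive combination of the sizes packed from the prefixes. Hence the greedy solution is the unique optimum. It packs part of the current item exactly when $f$ increases on adding this item to the set of better items, and that is condition \eqref{eq:test}.

\end{document}
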